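\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.25em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\id}{\operatorname{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
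\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Numerical index, duality and renorming]{The numerical index and duality under renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Numerical index, duality, reflexivity, Radon--Nikod\'ym property, property $\beta$, renorming}
\subjclass[2020]{Primary 47A12; Secondary 46B03, 46B10, 46B22}

\begin{abstract}
We prove that a real or complex Banach space $X$ is reflexive if and only if $X$ and $X^*$ have the same numerical index for every equivalent norm. In fact, every non-reflexive space can be renormed so that $n(X)>1-\varepsilon$ and $n(X^*)<1/e+\varepsilon$. For real spaces of codimension at least two in their biduals, the second bound improves to $n(X^*)<\varepsilon$. We also construct, for each $0<\alpha<1$, a real separable dual space $Y$ with $n(Y)=\alpha$ and $n(Y^*)=0$. This answers in the negative a question of Kadets, Mart\'in and Pay\'a on spaces with the Radon--Nikod\'ym property. Finally, we show that every Banach space can be renormed to have property $\beta$ with an arbitrarily small constant. Hence, in dimension at least two, every admissible value of the numerical index other than $1$ is obtained by renorming.
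\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

All Banach spaces are over $\K\in\{\R,\C\}$. As usual, $B_X$, $S_X$ and $\Lin(X)$ stand for the closed unit ball, the unit sphere and the algebra of bounded operators of a Banach space $X$, and $X$ is regarded as a subspace of $X^{**}$. The numerical radius of $S\in\Lin(X)$ is
\[
\nu(S)=\sup\{|x^*(Sx)|: x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\},
\]
and the numerical index of $X$ is $n(X)=\inf\{\nu(S):\|S\|=1\}$; see \cite{BD,KMP}. Put
\[
m_\R=0\quad\text{and}\quad m_\C=1/e.
\]
The values taken by the numerical index fill the interval $[m_\K,1]$, and each of them is taken by a two-dimensional space \cite{DMPW,Gli}.

We study two questions about equivalent norms. The first concerns duality. An operator and its adjoint have the same numerical radius, so $n(X^*)\le n(X)$, with equality when $X$ is reflexive. Boyko, Kadets, Mart\'in and Werner \cite{BKMW} found the first space for which the inequality is strict. Their example is isomorphic to $c_0$. They also proved the following positive result \cite[Proposition~4.1]{BKMW}:
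\begin{equation}\label{eq:BKMW}
X\text{ has the Radon--Nikod\'ym property and }n(X)=1\implies n(X^*)=1.
\end{equation}
This led Kadets, Mart\'in and Pay\'a \cite[Section~2]{KMP} to ask which isomorphic properties of $X$ guarantee that $n(X)=n(X^*)$. In particular, they asked whether the Radon--Nikod\'ym property does \cite[Problem~9]{KMP}.

The closest earlier work is due to Mart\'in \cite{Mar09}. He showed that equality holds for $L$-embedded spaces, and that it fails for some equivalent norm whenever $X$ contains a complemented copy of $c_0$ or a copy of $\ell_\infty$. For separable spaces containing $c_0$, he obtained norms with $n(X)=1$ and $n(X^*)=m_\K$. Further examples appear in \cite{Mar08}. All these counterexamples contain $c_0$, and so fail the Radon--Nikod\'ym property.

The second question is how large the numerical index can be made by renorming. Finet, Mart\'in and Pay\'a \cite{FMP} proved that, if $\dim X\ge2$, the values obtained in this way form an interval containing $[0,1/3)$ in the real case and $[1/e,1/2)$ in the complex case. They showed that the interval contains $[m_\K,1)$ if $X$ has a biorthogonal system whose cardinality is the density character of $X$, and the general case was left open; see also \cite[Section~4]{KMP}.

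\subsection{Saturated chains and property $\beta$}

The known lower bound that we use for $n(X)$ can be phrased through an idea of Choi, Han and Jung \cite[Section~3]{CHJ}. A numerical radius controls every increment on which the reference map has maximal slope. By adding up such increments, they bound a numerical index from below through the distortion of an associated path metric. We state this idea for linear functionals.

\begin{definition}
Let $a\in S_{X^*}$. A chain $p=x_0,x_1,\ldots,x_k=q$ in $X$ is \emph{$a$-saturated} if $|a(x_j-x_{j-1})|=\|x_j-x_{j-1}\|$ for $1\le j\le k$. We write $d_a(p,q)\in[0,\infty]$ for the infimum of the lengths $\sum_j\|x_j-x_{j-1}\|$ of such chains.
\end{definition}

To bound $n(X)$ from below, it is enough that $d_a$ be close to the norm distance for $a$ in a $1$-norming set. Nothing is required of the weak-star limits of that set. An operator on $X^*$, however, may vanish on the set and still act on its limits. We shall use this to separate $n(X)$ from $n(X^*)$.

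Short saturated chains are supplied by Lindenstrauss's property $\beta$ \cite{Lin}. The space $X$ has \emph{property $\beta$ with constant $\rho\in[0,1)$} if there are families $(a_i)_{i\in I}$ in $X^*$ and $(v_i)_{i\in I}$ in $X$ such that
\begin{equation}\label{eq:beta}
a_i(v_i)=1,\qquad |a_j(v_i)|\le\rho\quad(j\ne i),\qquad \|x\|=\sup_{i\in I}|a_i(x)|\quad(x\in X).
\end{equation}
These conditions force $\|a_i\|=\|v_i\|=1$.

\subsection{Main results}

Our first result shows that reflexivity is the only isomorphic reason for the equality $n(X)=n(X^*)$.

\begin{maintheorem}\label{thm:A}
Let $X$ be a non-reflexive Banach space, let $m_\K\le\alpha<1$, and let $\varepsilon>0$.
\begin{enumerate}
\item There is an equivalent norm on $X$ for which $n(X)=\alpha$ and $n(X^*)<1/e+\varepsilon$.
\item If $X$ is real and $\dim X^{**}/X\ge2$, there is an equivalent norm on $X$ for which $n(X)=\alpha$ and $n(X^*)<\varepsilon$.
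\end{enumerate}
Consequently, a Banach space $X$ is reflexive if and only if $n(X)=n(X^*)$ for every equivalent norm.
\end{maintheorem}

No separability or complementation is assumed, and the theorem applies, for instance, to $\ell_1$ and to the James space. It therefore gives a negative answer to \cite[Problem~9]{KMP}. By \eqref{eq:BKMW}, the value $\alpha=1$ cannot be allowed.

For $\ell_1$, the construction is explicit and produces a dual norm. This leads to a smallest possible value of $n(Y^*)$ within the class of separable dual spaces.

\begin{maintheorem}\label{thm:B}
\begin{enumerate}
\item For every $\varepsilon>0$, there is an equivalent norm on $c_0$ whose dual space $Y$ satisfies $n(Y)>1-\varepsilon$ and $n(Y^*)<m_\K+\varepsilon$.
\item For every $m_\K\le\alpha<1$, there is a separable dual space $Y$ with $n(Y)=\alpha$ and $n(Y^*)=m_\K$.
\end{enumerate}
\end{maintheorem}

Separable dual spaces have the Radon--Nikod\'ym property, so \eqref{eq:BKMW} has no approximate version. Moreover, a space with this property is the unique isometric predual of its dual \cite{God}. Thus Theorem~\ref{thm:B} also shows that a dual space need not have any predual with the same numerical index; compare \cite[Problems~8 and~10]{KMP}.

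The proof of Theorem~\ref{thm:A} requires property $\beta$ with a small constant in an arbitrary Banach space. Partington's renorming \cite{Par} gives every constant greater than $1/2$, and this accounts for the thresholds $1/3$ and $1/2$ in \cite{FMP}. We remove the restriction, and so settle the second question.

\begin{maintheorem}\label{thm:C}
For every $0<\rho<1$, every Banach space $X$ has an equivalent norm with property $\beta$ with constant $\rho$. If $\dim X\ge2$, then every $\alpha\in[m_\K,1)$ is the numerical index of some equivalent norm on $X$.
\end{maintheorem}

The endpoint $1$ has to be excluded here as well, since no infinite-dimensional real reflexive space has numerical index one \cite{LMP}.

Section~\ref{sec:estimates} contains the two estimates on which the constructions rest. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:A} are proved in Sections~\ref{sec:l1}, \ref{sec:beta} and~\ref{sec:nonreflexive}, respectively.

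\section{Saturated chains and weak-star limits}\label{sec:estimates}

We shall use two known formulas. For $S\in\Lin(X)$ and $t>0$, put $\omega_S(t)=\max_{|\tau|=t}\|\id+\tau S\|$, and note that $\omega_S(t)\ge1$. Then
\begin{equation}\label{eq:lumer}
\nu(S)=\inf_{0<t\le1}\frac{\omega_S(t)-1}{t};
\end{equation}
see \cite[\S9]{BD} and \cite[Section~2]{KMMPQ}. Next, if $X$ is the $c_0$-, $\ell_1$- or $\ell_\infty$-sum of nonzero spaces $X_k$, then by \cite[Proposition~1]{MP}
\begin{equation}\label{eq:sums}
n(X)=\inf_k n(X_k).
\end{equation}

\subsection{A lower bound for the space}

The chain argument applies to nonlinear maps as well. For a Lipschitz map $f\colon X\to X$, let $\nu_L(f)$ be the supremum of $|x^*(f(p)-f(q))|/\|p-q\|$ over all $p\neq q$ and all $x^*\in S_{X^*}$ with $x^*(p-q)=\|p-q\|$. The Lipschitz numerical index $n_L(X)$ of \cite{WHT} is the infimum of $\nu_L(f)$ over the maps with Lipschitz constant one. Since $\nu_L=\nu$ on $\Lin(X)$, we have $n_L(X)\le n(X)$.

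\begin{lemma}\label{lem:chains}
Let $A\subseteq S_{X^*}$ satisfy $\|x\|=\sup_{a\in A}|a(x)|$ for all $x\in X$. If $d_a(p,q)\le\Lambda\|p-q\|$ for all $a\in A$ and $p,q\in X$, then $n(X)\ge n_L(X)\ge1/\Lambda$.
\end{lemma}

\begin{proof}
Let $f\colon X\to X$ be Lipschitz and let $a\in A$. Each step of an $a$-saturated chain is normed by a unimodular multiple of $a$, so
\[
|a(f(x_j)-f(x_{j-1}))|\le\nu_L(f)\|x_j-x_{j-1}\|.
\]
Summing over $j$ and taking the infimum over chains gives
\[
|a(f(p)-f(q))|\le\nu_L(f)\,d_a(p,q)\le\Lambda\,\nu_L(f)\|p-q\|.
\]
It remains to take the supremum over $a\in A$.
\end{proof}

The next estimate is due to \cite{FMP} for $n(X)$ and to \cite[Section~6.2]{CHJ} for $n_L(X)$; both papers have a better constant in the complex case. We recall the two-step chain that proves it.

\begin{proposition}\label{prop:beta}
If $X$ has property $\beta$ with constant $\rho$, then
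\[
n(X)\ge n_L(X)\ge\frac{1-\rho}{1+\rho}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=(1-\rho)/(1+\rho)$, and fix $i\in I$ and $x\in S_X$. Replacing $(a_i,v_i)$ by $(\theta a_i,\bar\theta v_i)$ with $|\theta|=1$, we may assume that $r=a_i(x)$ is real. Let
\[
z=\lambda x+(1-\lambda r)v_i,\qquad w=\lambda x-(1+\lambda r)v_i,\qquad s=\frac{1+\lambda r}{2}\in[0,1].
\]
Then $a_i(z)=1$ and $a_i(w)=-1$. For $j\ne i$, both $|a_j(z)|$ and $|a_j(w)|$ are at most $\lambda+(1+\lambda)\rho=1$. Hence $\|z\|=\|w\|=1$. Since $\lambda x=sz+(1-s)w$, the points $0$, $sz/\lambda$, $x$ form an $a_i$-saturated chain of length $1/\lambda$. By translation and homogeneity, Lemma~\ref{lem:chains} applies with $\Lambda=1/\lambda$.
\end{proof}

\subsection{An upper bound for the dual}

We now transfer a finite-dimensional operator to $X^*$. The operator will act on the weak-star limits of a sequence of norming functionals while annihilating the sequence itself. The norm of the finite-dimensional space $F$ is denoted by $|\cdot|$.

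\begin{proposition}\label{prop:criterion}
Let $F$ be finite-dimensional, let $U\in\Lin(F)$ have norm one, and let $\varepsilon>0$. There is $\eta\in(0,1)$ with the following property. Suppose that the norm of a Banach space $X$ is given by
\begin{equation}\label{eq:norm}
\|x\|=\max\Big\{\sup_{n\in\N}|c_n(x)|,\ \sup_{i\in I}|a_i(x)|\Big\}
\end{equation}
for some $c_n,a_i\in X^*$, and let $K$ be the weak-star closed absolutely convex hull of $\{a_i:i\in I\}$. Suppose also that $J\colon F\to X^*$ and $T\colon X^*\to F$ are bounded operators such that
\begin{enumerate}
\item $|h|\le\|Jh\|\le(1+\eta)|h|$ for every $h\in F$;
\item $TJ=U$, and $Tc_n=0$ for every $n$;
\item $|Tk|\le\eta$ for every $k\in K$;
\item every weak-star cluster point of $(c_n)$ lies in $J(B_F)+P$, where $P$ is a weak-star compact absolutely convex subset of $\eta B_{X^*}\cap\ker T$.
\end{enumerate}
Then $n(X^*)<\nu(U)+\varepsilon$.
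\end{proposition}

\begin{proof}
By \eqref{eq:lumer}, we can fix $t\in(0,1]$ with $(\omega_U(t)-1)/t<\nu(U)+\varepsilon$. Choose $\eta\in(0,1)$ so small that $\Omega=(1+\eta)\omega_U(t)+\eta$ satisfies
\[
(1+\eta)\,\frac{\Omega-1}{t}<\nu(U)+\varepsilon.
\]
Observe that $\Omega\ge1+2\eta$.

\emph{Step 1.} Let $C$ be the weak-star closed absolutely convex hull of $\{c_n:n\in\N\}$. The bipolar theorem and the weak-star compactness of $C$ and $K$ give $B_{X^*}=\conv(C\cup K)$. The set $D=J(B_F)+P$ is also weak-star compact and absolutely convex. We claim that every $c\in C$ has the form
\begin{equation}\label{eq:decomposition}
c=\sum_{n=1}^\infty s_nc_n+s\,d,\qquad s=1-\sum_{n=1}^\infty|s_n|\ge0,\qquad d\in D.
\end{equation}
Indeed, $c$ is the weak-star limit of a net of absolutely convex combinations of the $c_n$. After passing to a subnet, the coefficient of $c_n$ converges to some $s_n$ for each $n$, and $\sum_n|s_n|\le1$. For $x\in X$ and $m\in\N$, it follows that
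\[
\Big|c(x)-\sum_{n\le m}s_nc_n(x)\Big|\le\Big(1-\sum_{n\le m}|s_n|\Big)\sup_{n>m}|c_n(x)|.
\]
Letting $m\to\infty$ and using (d), we obtain
\[
\Big|c(x)-\sum_{n=1}^\infty s_nc_n(x)\Big|\le s\limsup_n|c_n(x)|\le s\max_{d\in D}|d(x)|.
\]
By the bipolar theorem, $c-\sum_ns_nc_n\in sD$, as claimed.

\emph{Step 2.} Let $S=JT\in\Lin(X^*)$ and let $|\tau|=t$. The series in \eqref{eq:decomposition} converges in norm, so $S$ annihilates its sum by (b). For $d=Jh+p$ with $h\in B_F$ and $p\in P$, we have
\[
\|(\id+\tau S)d\|=\|J(h+\tau Uh)+p\|\le\Omega.
\]
Thus $\|(\id+\tau S)c\|\le\Omega$ for every $c\in C$. For $k\in K$, conditions (a) and (c) give
\[
\|(\id+\tau S)k\|\le1+t(1+\eta)\eta\le1+2\eta\le\Omega.
\]
Hence $\omega_S(t)\le\Omega$, and $\nu(S)\le(\Omega-1)/t$ by \eqref{eq:lumer}.

Finally, take $h\in F$ with $|h|=|Uh|=1$. Then $\|SJh\|=\|JUh\|\ge1$ and $\|Jh\|\le1+\eta$, so $\|S\|\ge1/(1+\eta)$. Therefore
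\[
n(X^*)\le\frac{\nu(S)}{\|S\|}\le(1+\eta)\,\frac{\Omega-1}{t}<\nu(U)+\varepsilon.\qedhere
\]
\end{proof}

We shall apply Proposition~\ref{prop:criterion} to two standard operators. The second is of the type used in \cite{Gli}; for real scalars, see also \cite{CMM}.

\begin{example}\label{ex:operators}
(a) The rotation $U$ of the real Euclidean plane through a right angle has norm one, rank two, and $\nu(U)=0$.

(b) Let $F=\K^2$ with the norm $|h|=\sup_{\sigma\in\K}e^{-|\sigma|}|h_2+\sigma h_1|$, and let $V(h_1,h_2)=(0,h_1)$. Shifting $\sigma$ shows that $\|\id+\tau V\|\le e^{|\tau|}$, so $\nu(V)\le1$ by \eqref{eq:lumer}. Since $|(1,0)|=1/e$ and $|(0,1)|=1$, we have $\|V\|\ge e$. Thus $U=V/\|V\|$ has norm one, rank one, and $\nu(U)\le1/e$.
\end{example}

\section{Separable dual spaces}\label{sec:l1}

This section proves Theorem~\ref{thm:B}. The norm below is modelled on the lush renormings of spaces containing $c_0$ in \cite{BKMM,Mar09}, in which each norming functional is given a coordinate of its own.

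\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) By Example~\ref{ex:operators}, there are a norm on $F=\K^2$ and a norm-one $U\in\Lin(F)$ with $\nu(U)\le m_\K$. Let $\eta$ be given by Proposition~\ref{prop:criterion} for $U$ and $\varepsilon$. Identify $E=F^*$ with $\K^2$ through the pairing $\langle h,u\rangle=h_1u_1+h_2u_2$. Fix $C\ge1$ such that $|h|\le C\|h\|_\infty$ on $F$ and $\|u\|_1\le C|u|$ on $E$. Choose $0<\gamma<1/2$ with $2\gamma<\varepsilon$ and $C\gamma\le\eta$.

Let $\Gamma$ be the disjoint union of $\N\times\{1,2\}$ and two copies of $\N$. We write the elements of $\ell_1(\Gamma)$ as $y=((y_k)_{k\in\N},y',y'')$, where $y_k\in E$ and $y',y''\in\ell_1$. Let $(h_n)$ be a sequence in $B_F$ and $(b_i)$ a sequence in $B_{c_0(\Gamma)}$, each having all its tails dense. Define
\[
c_n(y)=\langle h_n,y_1+\cdots+y_n\rangle+y'(n),\qquad a_i(y)=\gamma\,b_i(y)+y''(i),
\]
and let $Y$ be $\ell_1(\Gamma)$ with the norm \eqref{eq:norm}. The functionals $c_n$ and $a_i$ are uniformly bounded. Moreover,
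\[
\|y\|\ge\limsup_i|a_i(y)|=\gamma\|y\|_1,
\]
because $y''(i)\to0$. So the norm is equivalent to that of $\ell_1(\Gamma)$. Since all $c_n$ and $a_i$ belong to $c_0(\Gamma)$, it is weak-star lower semicontinuous. It is therefore the dual of an equivalent norm on $c_0(\Gamma)$.

Let $e_n'$ and $e_i''$ be the unit vectors of the two copies of $\N$. Then
\[
c_m(e_n')=\delta_{mn},\quad |a_j(e_n')|\le\gamma,\quad c_m(e_i'')=0,\quad |a_j(e_i'')-\delta_{ij}|\le\gamma.
\]
Associating $e_n'$ with $c_n$ and $e_i''/a_i(e_i'')$ with $a_i$, we see that $Y$ has property $\beta$ with constant $\gamma/(1-\gamma)$. Proposition~\ref{prop:beta} gives $n(Y)\ge1-2\gamma>1-\varepsilon$.

To estimate $n(Y^*)$, write the elements of $Y^*=\ell_\infty(\Gamma)$ as $g=((g_k)_{k\in\N},g',g'')$ with $g_k\in F$. Fix a free ultrafilter $\mathcal U$ on $\N$, and put
\[
(Jh)(y)=\Big\langle h,\sum_{k=1}^\infty y_k\Big\rangle,\qquad Tg=U\big(\lim_{k,\mathcal U}g_k\big).
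\]
We check the conditions of Proposition~\ref{prop:criterion}. Condition (b) is immediate. Since $c_n-Jh_n\to0$ in the weak-star topology, the set of cluster points of $(c_n)$ is exactly $J(B_F)$. This gives (d) with $P=\{0\}$, and it also gives $\|Jh\|\le|h|$.

For $u\in S_E$, the vector $y$ with $y_1=u$ and all other coordinates zero satisfies $|c_n(y)|\le1$ and $|a_i(y)|\le C\gamma\le1$. Testing $Jh$ on these vectors yields $\|Jh\|\ge|h|$, and (a) follows.

Finally, the inequalities $\|g_k\|_\infty\le\gamma$ hold for $g=a_i$, and hence for every $g\in K$. Thus $|Tg|\le C\gamma\le\eta$ on $K$, which is (c). We conclude that $n(Y^*)<m_\K+\varepsilon$.

(b) By (a), there are separable dual spaces $Y_k$ with $n(Y_k)\ge\alpha$ and $n(Y_k^*)<m_\K+1/k$ for $k\ge1$. Let $Y_0$ be a two-dimensional space with $n(Y_0)=\alpha$, and let $Y$ be the $\ell_1$-sum of $(Y_k)_{k\ge0}$. Then $Y$ is separable, and it is the dual of the $c_0$-sum of preduals of the $Y_k$. By \eqref{eq:sums}, $n(Y)=\alpha$ and $n(Y^*)=\inf_kn(Y_k^*)=m_\K$.
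\end{proof}

\section{Property $\beta$ with a small constant}\label{sec:beta}

In this section and the next, $|\cdot|$ denotes the original norm of a space and of its duals, and distances refer to that norm. A bounded set $\Sigma\subseteq Q^*$ is called \emph{norming} if $q\mapsto\sup_{\sigma\in\Sigma}|\sigma(q)|$ is an equivalent norm on the Banach space $Q$. Let $\kappa(Q)$ be the least cardinality of a norming set, regarded as an initial ordinal. It is infinite when $Q$ is infinite-dimensional.

\subsection{Almost biorthogonal systems}

The construction in \cite{FMP} uses a biorthogonal system as large as the density character. We need only $\kappa(Q)$ vectors, and only approximate biorthogonality. The following lemma shows that such a system always exists. Related links between almost biorthogonal systems and weak-star separability are studied in \cite{GJMMP}.

\begin{lemma}\label{lem:almost}
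Let $Q$ be an infinite-dimensional Banach space and let $0<\theta\le1/8$. There are $q_\xi\in S_Q$ and $g_\xi\in4B_{Q^*}$, for $\xi<\kappa(Q)$, such that $g_\xi(q_\xi)=1$ and $|g_\zeta(q_\xi)|\le\theta$ whenever $\zeta\ne\xi$.
\end{lemma}

\begin{proof}
Suppose that the pairs have been chosen for all $\zeta<\xi$, and let $V$ be the closed span of $\{q_\zeta:\zeta<\xi\}$. There is a set $\Sigma\subseteq B_{Q^*}$ with $\sup_{\sigma\in\Sigma}|\sigma(v)|\ge|v|/2$ for all $v\in V$, which is finite if $\xi$ is finite and has cardinality at most that of $\xi$ otherwise. The bounded set $\Sigma\cup\{g_\zeta:\zeta<\xi\}$ has fewer than $\kappa(Q)$ elements, so it is not norming. Hence there is $q_\xi\in S_Q$ at which all its members have modulus at most $\theta$.

If some $v\in V$ satisfied $|q_\xi-v|<1/4$, then $|v|>3/4$ and $|\sigma(v)|>3/8$ for some $\sigma\in\Sigma$. This would give $|\sigma(q_\xi)|>1/8$, which is impossible. Thus $\dist(q_\xi,V)\ge1/4$. By the Hahn--Banach theorem, there is $g_\xi\in4B_{Q^*}$ that vanishes on $V$ and equals $1$ at $q_\xi$.
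\end{proof}

\subsection{Construction of a norming family}

We now replace each member of a norming set by the vertices of a large simplex centred at it. The centre is the average of the vertices, so the new family is again norming. With a view to Section~\ref{sec:nonreflexive}, we take the edges of the simplices in the annihilator of a given separable subspace.

\begin{proposition}\label{prop:family}
Let $Z$ be a closed separable subspace of infinite codimension in a Banach space $X$, let $0<\rho<1$, and let $\gamma,M>0$. There are a norming family $(a_i)_{i\in I}$ in $X^*$ and vectors $(v_i)_{i\in I}$ in $X$ such that
\begin{enumerate}
\item $a_i(v_i)=1$ and $|a_j(v_i)|\le\rho$ for $j\ne i$;
\item $|v_i|\le\gamma$ and $|a_i(z)|\le\gamma|z|$ for all $i\in I$ and $z\in Z$;
\item $\sup_i|a_i(x)|\ge M\dist(x,Z)$ for all $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q=X/Z$ and $\kappa=\kappa(Q)$, and identify $Q^*$ with $Z^\perp$. Take a bounded subset of $Z^\perp$ of cardinality $\kappa$ on which the supremum of $|b(x)|$ is at least $M\dist(x,Z)$ for every $x\in X$. Add to it a countable subset of $\gamma B_{X^*}$ on which the supremum of $|b(z)|$ is $\gamma|z|$ for every $z\in Z$. Enumerate the union as $(b_\xi)_{\xi<\kappa}$. Then
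\begin{equation}\label{eq:b}
\sup_{\xi<\kappa}|b_\xi(x)|\ge\max\big\{M\dist(x,Z),\ \gamma(|x|-2\dist(x,Z))\big\},
\end{equation}
so $(b_\xi)$ is norming. Put $B=\sup_\xi|b_\xi|$.

Choose an integer $N\ge8$ with $4/(N-4)\le\rho$, and let $I=\kappa\times\{1,\ldots,N\}$. This set has cardinality $\kappa$. Apply Lemma~\ref{lem:almost} with $\theta=1/N$, index the resulting system by $I$, and lift each $q_i$ to a vector $e_i\in2B_X$. For $\lambda\ge\max\{2BN,4/\gamma\}$, define
\[
a_{(\xi,k)}=b_\xi+\lambda\Big(g_{(\xi,k)}-\frac1N\sum_{l=1}^Ng_{(\xi,l)}\Big).
\]
This family is bounded. Since $\frac1N\sum_ka_{(\xi,k)}=b_\xi$, inequality \eqref{eq:b} shows that it is norming and satisfies (c). Also, $a_{(\xi,k)}$ agrees with $b_\xi$ on $Z$, which gives the second part of (b).

For $i,j\in I$ and $\xi<\kappa$, we have
\[
|g_j(e_i)-\delta_{ij}|\le\frac1N,\qquad \Big|\frac1N\sum_{l=1}^Ng_{(\xi,l)}(e_i)\Big|\le\frac2N,\qquad \frac{|b_\xi(e_i)|}{\lambda}\le\frac1N.
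\]
Hence $|\lambda^{-1}a_j(e_i)-\delta_{ij}|\le4/N$. Set $v_i=e_i/a_i(e_i)$. Then $|a_j(v_i)|\le4/(N-4)\le\rho$ for $j\ne i$, and $|v_i|\le4/\lambda\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A finite-dimensional space can be given the norm of $\ell_\infty^d$, which satisfies \eqref{eq:beta} for every $\rho$. If $X$ is infinite-dimensional, apply Proposition~\ref{prop:family} with $Z=\{0\}$ and put $\|x\|=\sup_i|a_i(x)|$.

For the second assertion, let $G$ be a two-dimensional space with $n(G)=\alpha$. We may assume that $\dim X>2$, so that $X$ is isomorphic to $G\oplus_\infty W$ for some nonzero Banach space $W$. By the first assertion and Proposition~\ref{prop:beta}, we can renorm $W$ so that $n(W)\ge\alpha$. Then $n(G\oplus_\infty W)=\alpha$ by \eqref{eq:sums}.
\end{proof}

\section{Non-reflexive spaces}\label{sec:nonreflexive}

It remains to carry out the construction of Section~\ref{sec:l1} in an arbitrary non-reflexive space. There, we used a weak-star null sequence of functionals that is not weakly null, and such sequences do not exist for spaces like $\ell_\infty$. We shall therefore ask for convergence only on a separable subspace $Z$. The resulting errors lie in $Z^\perp$, and Proposition~\ref{prop:family} allows us to make them small in the new dual norm.

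\subsection{A separable subspace witnessing non-reflexivity}

The next lemma combines the triangular sequences of James \cite{James} with a biorthogonal sequence.

\begin{lemma}\label{lem:james}
Let $W$ be a Banach space, and let $R$ be a finite-dimensional normed space with $1\le\dim R\le\dim W^{**}/W$. There are a closed separable subspace $Z\subseteq W$ of infinite codimension, a bounded operator $\Psi\colon W^*\to R$, a bounded sequence of operators $Y_n\colon R\to W^*$, and bounded sequences $(z_n)$ in $Z$ and $(f_n)$ in $W^*$ such that
\begin{enumerate}
\item $\Psi Y_n=\id_R$ and $\Psi f_n=0$ for every $n$, and $\Psi$ vanishes on $Z^\perp$;
\item $f_m(z_n)=\delta_{mn}$ for all $m,n$;
\item $f_n(z)\to0$ and $(Y_nh)(z)\to0$ for all $z\in Z$ and $h\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $R=\K^r$. Choose $\varphi_1,\ldots,\varphi_r\in W^{**}$ linearly independent modulo $W$. Then
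\[
\mu=\min_j\dist\big(\varphi_j,\ W+\spann\{\varphi_i:i\ne j\}\big)>0.
\]
If $G\subseteq W^{**}$ is a finite-dimensional subspace and $\psi\in W^{**}$, then the norm of $\psi$ on the subspace of $W^*$ annihilated by $G$ equals $\dist(\psi,G)$. So, when this distance is positive, there is $y\in W^*$ annihilated by $G$ such that
\begin{equation}\label{eq:HB}
\psi(y)=1\quad\text{and}\quad|y|\le2/\dist(\psi,G).
\end{equation}

We choose vectors $w_n,x_n^1,\ldots,x_n^r\in W$ and functionals $g_n,y_n^1,\ldots,y_n^r\in W^*$ by induction. At stage $n$, let $G_n$ be the span of all vectors chosen at earlier stages, and proceed as follows.

First, use \eqref{eq:HB} to choose $y_n^j\in G_n^\perp$ with $\varphi_i(y_n^j)=\delta_{ij}$ and $|y_n^j|\le2/\mu$.

Next, let $G=G_n+\spann\{\varphi_1,\ldots,\varphi_r\}$, and take a finite set $\Sigma\subseteq B_{W^*}$ with $\max_{\sigma\in\Sigma}|\psi(\sigma)|\ge|\psi|/2$ for all $\psi\in G$. Choose $w_n\in S_W$ annihilated by $\Sigma$ and by $g_1,\ldots,g_{n-1}$. For $\psi\in G$, we have $|w_n-\psi|\ge\max\{|\psi|/2,1-|\psi|\}\ge1/3$. By \eqref{eq:HB}, there is $g_n\in6B_{W^*}$ annihilated by $G$ with $g_n(w_n)=1$.

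Finally, use Helly's lemma to choose $x_n^j\in W$ with $|x_n^j|\le|\varphi_j|+1$ such that $y(x_n^j)=\varphi_j(y)$ for each of the functionals $y=g_m$ and $y=y_m^i$ with $m\le n$.

These choices ensure that
\[
g_m(w_n)=\delta_{mn},\qquad g_m(x_n^j)=0\quad\text{for all }m,n,\qquad y_m^i(x_n^j)=\delta_{ij}\quad\text{for }n\ge m.
\]
Let $Z$ be the closed span of all the vectors $x_n^j$ and $w_{2n}$. The functionals $g_{2n+1}$ are linearly independent and vanish on $Z$, so $Z$ has infinite codimension. Fix a free ultrafilter $\mathcal U$ on $\N$, and put
\[
z_n=w_{2n},\qquad f_n=g_{2n},\qquad Y_nh=\sum_{j=1}^rh_jy_n^j,\qquad \Psi y=\Big(\lim_{n,\mathcal U}y(x_n^j)\Big)_{j=1}^r.
\]
Assertions (a) and (b) follow from the identities above. The sequences $(f_n)$ and $(y_n^j)$ are bounded and vanish eventually at each vector spanning $Z$, which proves (c).
\end{proof}

\subsection{The renorming}

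\begin{theorem}\label{thm:main}
Let $X$ be a Banach space, and let $U$ be a norm-one operator on a finite-dimensional space $F$ whose rank is at most $\dim X^{**}/X$. For all $0<\rho<1$ and $\varepsilon>0$, there is an equivalent norm on $X$ that has property $\beta$ with constant $\rho$ and satisfies $n(X^*)<\nu(U)+\varepsilon$.
\end{theorem}

\begin{proof}
Let $\eta$ be given by Proposition~\ref{prop:criterion} for $U$ and $\varepsilon$. Since $X$ is infinite-dimensional, we may assume that $X=E\oplus_1W$ with $E=F^*$. Then $X^*=F\oplus_\infty W^*$ and $\dim W^{**}/W=\dim X^{**}/X$. Apply Lemma~\ref{lem:james} to $W$ and $R=U(F)$, and let $C\ge1$ bound the norms of $\Psi$ and of all $Y_n$, $z_n$ and $f_n$.

\emph{Step 1.} We define the norm. Let $(h_n)$ be a sequence in $B_F$ with all its tails dense. Put
\[
\lambda=\frac{2C^2}{\rho},\qquad L=C(1+\lambda),\qquad c_n=(h_n,\ Y_nUh_n+\lambda f_n)\in X^*.
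\]
The second coordinate of $c_n$ has norm at most $L$, and so does $c_n$. By Lemma~\ref{lem:james}(b),
\[
|\lambda^{-1}c_m(0,z_n)-\delta_{mn}|\le\frac{C^2}{\lambda}=\frac\rho2.
\]
Hence the vectors $u_n=(0,z_n)/c_n(0,z_n)$ satisfy
\[
c_n(u_n)=1,\qquad |c_m(u_n)|\le\rho\quad(m\ne n),\qquad |u_n|\le\frac{2C}{\lambda}\le1.
\]

The subspace $Z_1=E\oplus Z$ is separable and has infinite codimension in $X$. Let $(a_i,v_i)_{i\in I}$ be given by Proposition~\ref{prop:family} for $Z_1$, $\rho$ and
\[
\gamma=\min\Big\{\frac\rho L,\ \frac{\eta}{1+C}\Big\},\qquad M=\frac L\eta.
\]
Define $\|\cdot\|$ by \eqref{eq:norm}. This is an equivalent norm, because $(a_i)$ is norming and $(c_n)$ is bounded. We have $|c_n(v_i)|\le L\gamma\le\rho$. Since $u_n\in Z_1$, we also have $|a_i(u_n)|\le\gamma\le\rho$. Thus the pairs $(c_n,u_n)$ and $(a_i,v_i)$ together give property $\beta$ with constant $\rho$.

\emph{Step 2.} We verify the conditions of Proposition~\ref{prop:criterion} for
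\[
Jh=(h,0),\qquad T(h,w^*)=Uh-\Psi w^*,\qquad P=\{(0,w^*):w^*\in Z^\perp,\ |w^*|\le L\}.
\]
Clearly $TJ=U$. By Lemma~\ref{lem:james}(a), $Tc_n=0$ for every $n$, and $T$ vanishes on $Z_1^\perp=\{0\}\times Z^\perp$. In particular, (b) holds and $P\subseteq\ker T$.

The set $P$ is weak-star compact and absolutely convex. For $p\in P$ and $x\in X$, Proposition~\ref{prop:family}(c) gives
\[
|p(x)|\le L\dist(x,Z_1)\le\frac LM\|x\|=\eta\|x\|,
\]
so $\|p\|\le\eta$. Since $(Uh_n)$ is bounded in the finite-dimensional space $R$, Lemma~\ref{lem:james}(c) shows that the second coordinates of $(c_n)$ tend to zero pointwise on $Z$. Every weak-star cluster point of $(c_n)$ therefore lies in $J(B_F)+P$. This proves (d).

Given $h\in B_F$, choose a subsequence of $(h_n)$ converging to $h$. A weak-star cluster point of the corresponding subsequence of $(c_n)$ has the form $Jh+p$ with $p\in P$, and $\|Jh+p\|\le1$. Hence $\|Jh\|\le1+\eta$. On the other hand, for $u\in E$ we have $|c_n(u,0)|\le|u|$ and $|a_i(u,0)|\le\gamma|u|$. So $\|(u,0)\|\le|u|$, which implies that $\|Jh\|\ge|h|$. This proves (a).

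Finally, the inequality $|k(z)|\le\gamma|z|$ for $z\in Z_1$ holds for $k=a_i$, and hence for every $k\in K$. By the Hahn--Banach theorem, $k=k_0+k_1$ with $|k_0|\le\gamma$ and $k_1\in Z_1^\perp$. Therefore
\[
|Tk|=|Tk_0|\le(1+C)\gamma\le\eta,
\]
which is (c). Proposition~\ref{prop:criterion} now yields $n(X^*)<\nu(U)+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be a two-dimensional space with $n(G)=\alpha$. The space $X$ is isomorphic to $G\oplus_\infty W$, where $\dim W^{**}/W=\dim X^{**}/X$. Choose $\rho\in(0,1)$ with $(1-\rho)/(1+\rho)\ge\alpha$, and renorm $W$ by Theorem~\ref{thm:main}. For part (a) we use the rank-one operator of Example~\ref{ex:operators}(b), and for part (b) the rotation of Example~\ref{ex:operators}(a). By Proposition~\ref{prop:beta} and \eqref{eq:sums},
\[
n(G\oplus_\infty W)=\alpha\quad\text{and}\quad n(G^*\oplus_1W^*)\le n(W^*)<\nu(U)+\varepsilon.
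\]
This proves (a) and (b).

If $X$ is not reflexive, part (a) with $\alpha=1/2$ and $\varepsilon=1/10$ gives a norm with $n(X^*)<n(X)$. If $X$ is reflexive, then $n(X)=n(X^{**})\le n(X^*)\le n(X)$ for every equivalent norm.
\end{proof}

\begin{remark}
For real spaces, Choi, Han and Jung proved that $n(X^*)\le n_L(X)\le n(X)$ \cite[Section~7.3]{CHJ}. By Proposition~\ref{prop:beta}, the norms in Theorem~\ref{thm:main} have $n_L(X)$ close to $1$ when $\rho$ is small. So the first of these inequalities is strict for a suitable norm on every non-reflexive real space. In the same way, Theorem~\ref{thm:C} shows that every Banach space has equivalent norms whose Lipschitz numerical index is arbitrarily close to $1$.
\end{remark}

\begin{remark}
The constant $1/e$ in Theorem~\ref{thm:A}(a) is optimal for complex spaces, since it is the least possible numerical index. For real spaces with $\dim X^{**}/X=1$, we do not know whether it can be lowered when $\alpha$ is close to $1$. Our construction then allows only operators $U$ of rank one, and these always satisfy $\nu(U)\ge\|U\|/e$ \cite{CMM}.
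\end{remark}

\end{document}
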